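\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Neutral minima in three-Higgs doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \noindent

{\bf Abstract.} A two-Higgs doublet potential has at most two neutral minima at tree level. We carry this count to three doublets, with no symmetry imposed and no restriction on the depths. We prove that there are at most six minima with real vevs, and we construct a CP-conserving potential with six, all of different depths. With complex vevs there are at most 19 neutral minima, and an open set of potentials has at least 17. The observed $W$ mass may belong to the shallowest of these 17, while the other 16 all give different masses. We also obtain bounds for any number of doublets.

\section{Introduction}

An extended Higgs sector may have several vacua that break the electroweak symmetry in the same way, and ours need not be the deepest. How many such vacua can a potential have?

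For the two-Higgs doublet model (2HDM) the answer is known. Barroso, Ferreira and Santos~\cite{bfs} used Morse's inequalities to show that there are at most two ``normal'' minima, those with real vacuum expectation values (vevs). They also found potentials in which the two have different depths and different $W$ masses. Ivanov~\cite{iva} proved that the bound of two holds for all minima of the general 2HDM. Later work gave criteria for metastability~\cite{meta}, and recently bounds on the scalar masses when a second minimum exists~\cite{cam}.

Less is known for the three-Higgs doublet model (3HDM). Its stationarity equations, and formulae comparing the depths of their solutions, are available for any number of doublets~\cite{nhdm,mn}. Ivanov and Nishi~\cite{in} classified the symmetry breaking patterns of the 3HDM with discrete symmetries and found up to eight minima of equal depth. They also discussed the largest possible number of such minima. Potentials with exponentially many minima in the number of fields were built in ref.~\cite{sw}. We have found no published bound on the number of local minima that is specific to the general 3HDM, nor a 3HDM example with more than eight neutral minima.

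Let $n_N$ be the largest number of neutral minima of a potential with $N$ doublets that is bounded from below. Let $r_N$ be the largest number of normal minima. The 2HDM results read $r_2=n_2=2$. We will prove that
\begin{equation}
r_3\,=\,6\;,\qquad 17\,\leq\,n_3\,\leq\,19\;. \label{eq:main}
\end{equation}
The lower bounds are reached by minima with pairwise different depths and $W$ masses, and with positive squared masses for all physical scalars. The count of normal minima is therefore settled. For $n_3$ we do not decide between 17, 18 and 19.

The upper bounds combine the Morse argument of ref.~\cite{bfs} with a standard count of complex stationary points~\cite{chks}. Most of the work lies in the lower bounds. We confine the vevs to a surface and build minima on it at three widely separated scales. Separation of scales is a classical tool of real algebraic geometry~\cite{viro}, and has also been applied to critical points~\cite{dem}. All our arguments are analytical.

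Section~\ref{sec:pot} introduces the potentials and our tools. Section~\ref{sec:vac} gives the upper bounds and states the result on surfaces. We apply that result to potentials with CP breaking in section~\ref{sec:cpv} and to normal minima in section~\ref{sec:cpc}. Section~\ref{sec:conc} concludes, and the longer demonstrations are in the appendices.

\section{The potentials}
\label{sec:pot}

With $N$ doublets $\Phi_i=(c_i,z_i)^T$ of equal hypercharge, the general renormalizable potential is
\begin{equation}
V\;=\;-\,M_{ij}\,\Phi_i^\dagger\Phi_j\,+\,\Lambda_{ijkl}\,(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l)\;.
\end{equation}
We assume throughout that $V$ is bounded from below. A {\em neutral minimum} is a local minimum, strict up to gauge transformations, that can be brought to the form $c=0$, $z\neq0$. Gauge-equivalent minima are counted once. The minimum is {\em normal} if $z$ can be taken real in a given basis. For a CP-conserving potential we use a basis with real coefficients. A stationary point is {\em non-singular} if its Hessian has no zero modes other than gauge directions.

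For $c=0$ the potential reduces to
\begin{equation}
U(z)\;=\;-\,Q(z)\,+\,F(z)\;.
\end{equation}
Here $Q$ is a Hermitian form, and $F$ is real and homogeneous of degree two in each of $z$ and $\bar z$. Boundedness requires $F\geq0$. If $F>0$ for all $z\neq0$, then for $s>0$
\begin{equation}
U(\sqrt{s}\,z)\;=\;F\left(s-\frac{Q}{2F}\right)^2-\,\frac{h^2}{4}\;,\qquad h\,=\,\frac{Q}{\sqrt F}\;.
\label{eq:ray}
\end{equation}
The function $h$ depends only on the direction of $z$, so it is a smooth function on $\mathbb{CP}^{N-1}$. By eq.~\eqref{eq:ray}, the local minima of $U$ with $z\neq0$ correspond one to one to the local maxima of $h$ with $Q>0$. These are in turn the local minima of
\begin{equation}
f\;=\;\frac{F}{Q^2}\qquad\mbox{in the region } Q>0\;.
\end{equation}
Non-singular minima correspond to non-singular ones. For real vevs the same holds on $\mathbb{RP}^{N-1}$.

We will use three elementary facts repeatedly.
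\begin{itemize}
\item[(A)] Call an open set with compact closure a {\em well} of a function if the minimum over the closure is smaller than the minimum over the boundary. Every well contains a local minimum, and every strict local minimum lies in arbitrarily small wells. A well remains a well under a sufficiently small uniform perturbation of the function.

\item[(B)] For fixed $F>0$ and almost every $Q$, all stationary points of $h$ are non-singular. Indeed, $h$ is a linear function, with coefficients $M_{ij}$, on the image of the embedding $z\mapsto zz^\dagger/\sqrt{F(z)}$ of projective space. Almost every linear function on an embedded manifold has only non-singular stationary points~\cite{gp}. The same argument applies on any submanifold of a real or complex projective space on which $F>0$.

\item[(C)] Let $W\geq0$ vanish exactly on a set $Y$, and let $\kappa$ be large. On a compact space, a continuous function $g$ that is positive on $Y$ satisfies $g+\kappa W>0$ everywhere.

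Suppose also that $g$ and $W$ are smooth, that $Y$ is a manifold near a point $p$, and that the Hessian of $W$ is positive definite transversally to $Y$. If $p$ is a non-singular minimum of $g|_Y$, then $g+\kappa W$ has a non-singular minimum that tends to $p$ as $\kappa\to\infty$. This minimum equals $p$ if $p$ is a stationary point of $g$.
\end{itemize}
The first part of (C) follows from compactness. For the second, take coordinates $(y,n)$ with $W=\frac12n^TA(y)n+O(n^3)$, and put $n=m/\kappa$. The stationarity conditions become
\[
\partial_yg(y,0)=O(1/\kappa)\;,\qquad A(y)\,m+\partial_ng(y,0)=O(1/\kappa)\;.
\]
The implicit function theorem gives a locally unique solution. There the $yy$ block of the Hessian tends to the Hessian of $g|_Y$, the $yn$ block is bounded, and the $nn$ block is $\kappa A+O(1)$. The Hessian is thus positive definite.

{\em Any $U$ with $F>0$ comes from a potential $V$, bounded from below, in which the non-singular minima of $U$ are non-singular neutral minima.} To see this, replace $\bar z_iz_j$ by $\Phi_i^\dagger\Phi_j$ in $U$, call the result $V_0$, and set
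\begin{equation}
V\,=\,V_0+\kappa W_c\;,\qquad
W_c\,=\,\sum_{i<j}\left(|\Phi_i|^2|\Phi_j|^2-|\Phi_i^\dagger\Phi_j|^2\right)\,=\,\sum_{i<j}|c_iz_j-c_jz_i|^2\;.
\label{eq:lift}
\end{equation}
The term $W_c$ vanishes exactly on the gauge transforms of neutral configurations. By (C), applied on the unit sphere of field space, the quartic part of $V$ is positive for large $\kappa$. Since $V_0$ is even in $c$, a minimum of $U$ is a stationary point of $V_0$. In the unitary gauge around it, the quadratic part of $W_c$ is $|z|^2|c|^2$, so (C) makes it a non-singular minimum of $V$. If $U$ has real coefficients, so does $V$.

{\em Non-singular minima can always be given pairwise different depths and $W$ masses.} Their matrices $z_az_a^\dagger$ are distinct. A change $\delta Q$ shifts the depth of the minimum $z_a$ by $-\delta Q(z_a)$ at first order, so a small generic $\delta Q$ separates all the depths. Next replace $U(z)$ by $U(Gz)$, with $G$ invertible. This preserves the depths and changes the squared $W$ masses to values proportional to $z_a^\dagger(GG^\dagger)^{-1}z_a$. For generic $G$ these are all different. Rescaling $G$ gives the observed $W$ mass to any chosen minimum. For real $z_a$ we may take $\delta Q$ and $G$ real. Finally, multiplying $V$ by a small positive constant makes all quartic couplings perturbative without moving the minima.

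\section{The stationary points}
\label{sec:vac}

In appendix~\ref{ap:count} we show that, on an open dense set of pairs $(Q,F)$ with $F>0$, the function $h$ has at most $D_N$ stationary points on $\mathbb{CP}^{N-1}$. With $n=N-1$,
\begin{equation}
D_N\;=\;\sum_{i,j=0}^{n}(-1)^{i+j}\binom Ni\binom Nj\binom{2n-i-j}{n-i}\left(2^{2n-i-j+1}-1\right)\;.
\label{eq:DN}
\end{equation}
This gives $D_2=6$, $D_3=186-270+168-54+9=39$ and $D_4=284$. For generic real forms on $\mathbb{RP}^{N-1}$ the bound is $(3^N-1)/2$.

Suppose now that $V$ has $k$ neutral minima. They lie in $k$ disjoint wells of $U$, away from the origin, in the space of vevs modulo the overall phase. We perturb $(Q,F)$ slightly so that $F>0$, the above count applies, and all stationary points of $h$ are non-singular. This is possible by (B), and the wells survive by (A). Hence $-h$ has at least $k$ local minima. The same reasoning, restricted to real $z$, applies to normal minima.

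Let $m_j$ be the number of stationary points of $-h$ with $j$ negative Hessian eigenvalues. Let $b_j$ be the Betti numbers of the projective space, with coefficients in $\mathbb Z_2$. Morse's inequalities~\cite{mil} state that
\begin{equation}
\sum_jm_j\tau^j\;=\;\sum_jb_j\tau^j\,+\,(1+\tau)\,R(\tau)\;,
\end{equation}
where the polynomial $R$ has non-negative coefficients. Both $\mathbb{CP}^{N-1}$ and $\mathbb{RP}^{N-1}$ have $b_0=1$ and $\sum_jb_j=N$. Thus $R(1)\geq R(0)=m_0-1\geq k-1$, and there are at least $N+2(k-1)$ stationary points. Comparing with the counts above,
\begin{equation}
n_N\;\leq\;\frac{D_N-N}{2}+1\;,\qquad r_N\;\leq\;\frac{3^N-2N+3}{4}\;.
\label{eq:upper}
\end{equation}
For $N=2$ the second inequality is the bound of ref.~\cite{bfs}. For $N=3$ we obtain $n_3\leq19$ and $r_3\leq6$.

Can a potential come close to these numbers? To do so, almost all the complex stationary points must be real, and almost half of them must be minima. We will achieve this on two surfaces, the projective plane and the sphere:
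\begin{equation}
S_1=\{(\ell:\xi_1:\xi_2)\}=\mathbb{RP}^2\;,\qquad
S_2=\{\ell^2+\xi_1^2+\xi_2^2=\xi_3^2\}\subset\mathbb{RP}^3\;.
\end{equation}
In appendix~\ref{ap:con} we prove the following.
\begin{quote}
{\em On each of these surfaces there are real forms $Q$ and $F$ in $(\ell,\xi)$, of degrees two and four, with $F>0$ on the surface, such that $F/Q^2$ has the following number of non-singular local minima in the region $Q>0$: at least 6 on $S_1$, and at least 17 on $S_2$.}
\end{quote}
It remains to place these surfaces inside the 3HDM.

\section{Neutral minima in potentials with CP breaking}
\label{sec:cpv}

\subsection{Potentials with complex coefficients}

Consider the vevs with $z_1z_3=z_2^2$. Their directions form a smooth conic $Y\subset\mathbb{CP}^2$, parametrized by $z=(\alpha^2,\alpha\beta,\beta^2)$. The formulae
\begin{equation}
\ell=2\,\mbox{Im}\,\bar\alpha\beta\;,\quad \xi_1=2\,\mbox{Re}\,\bar\alpha\beta\;,\quad \xi_2=|\alpha|^2-|\beta|^2\;,\quad \xi_3=|\alpha|^2+|\beta|^2
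\end{equation}
identify $Y$ with $S_2$.

A form of degree $k$ in $(\ell,\xi)$ has degree $k$ in each of $(\alpha,\beta)$ and $(\bar\alpha,\bar\beta)$. Every quadratic monomial in $(\alpha,\beta)$ is a component of $z$. Therefore every real quadratic form in $(\ell,\xi)$ is the restriction to $Y$ of a Hermitian form $Q(z)$. Likewise, every real quartic form is the restriction of a real $F(z)$ of degree two in each of $z$ and $\bar z$.

We extend in this way the pair with 17 minima on $S_2$, and take
\begin{equation}
U\;=\;-\,Q(z)\,+\,F(z)\,+\,\kappa\,|z_1z_3-z_2^2|^2\;.
\end{equation}
For large $\kappa$ the quartic part is positive, by (C). The new term adds $\kappa|z_1z_3-z_2^2|^2/Q^2$ to $f$. In the region $Q>0$ this addition vanishes exactly on $Y$, and its transverse Hessian is positive definite because the conic is smooth. By (C), all 17 minima persist as non-singular minima on $\mathbb{CP}^2$.

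Section~\ref{sec:pot} now gives a 3HDM potential with 17 non-singular neutral minima, of pairwise different depths and $W$ masses. Its quartic part is strictly positive. These properties are stable under small changes of all the parameters, so they hold on an open set. This proves $n_3\geq17$.

\subsection{Potentials with spontaneous CP breaking}

A different conic turns the example on $S_1$ into one with spontaneous CP breaking. Write $z=x+iy$ and let $Y$ be given by $z^Tz=0$, that is, $x\cdot y=0$ and $|x|=|y|$. The unit vector $e$ along $x\times y$ identifies $Y$ with a sphere, on which CP acts as $e\to-e$. On $Y$ we have
\begin{equation}
|z|^2\,e_ie_j\;=\;|z|^2\,\delta_{ij}\,-\,2\,\mbox{Re}\,\bar z_iz_j\;.
\end{equation}
Take the pair $(Q,F)$ on $S_1$, and substitute the right-hand side for the product of the $i$th and $j$th coordinates. The resulting forms have real coefficients. Their ratio $f$ has twelve non-singular minima on $Y$, two for each of the six on $S_1$.

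Adding $\kappa|z^Tz|^2$ to $F$ and using (C) and eq.~\eqref{eq:lift}, we obtain a 3HDM potential with real coefficients and six CP-conjugate pairs of minima. They lie close to $Y$, which contains no real direction, so all of them break this CP symmetry.

\section{Normal minima in potentials where CP is conserved}
\label{sec:cpc}

We now identify the coordinates of $S_1$ with three real vevs $x_i$. The function $-Q(x)+F(x)$ then has six non-singular minima, up to the overall sign of $x$. We arrange their depths and $W$ masses to be different, as in section~\ref{sec:pot}.

These minima must also be stable in the CP-odd directions. Replace $x_ix_j$ by $\mbox{Re}\,\bar z_iz_j$, call the result $U_0(z)$, and set
\begin{equation}
U\;=\;U_0\,+\,\kappa\sum_{i<j}\left(\mbox{Im}\,\bar z_iz_j\right)^2\;=\;U_0\,+\,\kappa\,|x\times y|^2\;,\qquad z=x+iy\;.
\end{equation}
The added term vanishes exactly when $z$ is real up to a phase, so by (C) the quartic part is positive for large $\kappa$. Since $U_0$ is even in $y$, each of the six minima $x_a$ is a stationary point of $U_0$. In the gauge $y\cdot x_a=0$, the quadratic part of the added term is $\kappa|x_a|^2|y|^2$. By (C), each $x_a$ is a non-singular minimum of $U$ for large $\kappa$.

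Equation~\eqref{eq:lift} then gives a CP-conserving 3HDM potential with six normal minima. Together with eq.~\eqref{eq:upper} this proves $r_3=6$, and completes the proof of eq.~\eqref{eq:main}.

\section{Conclusions}
\label{sec:conc}

A third doublet raises the largest number of normal minima from two to exactly six. It raises the largest number of neutral minima from two to 17, 18 or 19. A universe with the observed $W$ mass could thus lie above sixteen other vacua with the same unbroken gauge group, each with a different $W$ mass. Explicit CP violation is not needed for a large count, since real coefficients already allow six CP-conjugate pairs of minima. Bounds for more doublets are given by eq.~\eqref{eq:upper} and appendix~\ref{ap:N}.

The exact value of $n_3$ remains open. The Morse bound need not be attained: for $N=2$ it gives $n_2\leq3$, whereas $n_2=2$~\cite{iva}. Our results hold at tree level and do not count charge-breaking minima. The examples rely on hierarchies among the parameters, and we make no claim about their compatibility with collider data or about the lifetimes of their vacua.

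\appendix
\section{The number of stationary points}
\label{ap:count}

We follow the method of ref.~\cite{chks}, with $n=N-1$. For complex vevs, treat $z$ and $\bar z$ as independent, so that $Q$ and $F$ are forms on $X=\mathbb{CP}^n\times\mathbb{CP}^n$. For real vevs, allow the $x_i$ to be complex, so that $X=\mathbb{CP}^n$.

By Bertini's theorem, the hypersurfaces $D=\{F=0\}$ and $H=\{Q=0\}$ are smooth and meet transversally unless the coefficients lie in a proper algebraic subset. The physical coefficients form a real form of the space of complex ones. The condition therefore holds on an open dense set of physical pairs $(Q,F)$, and we assume it.

At a physical point with $Q=0$ we have $dh=dQ/\sqrt F\neq0$, since $H$ is smooth and the physical tangent space spans that of $X$ over $\mathbb C$. Every stationary point of $h$ is therefore a zero, on $X\setminus(D\cup H)$, of
\begin{equation}
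\omega\;=\;d\log f\;=\;\frac{dF}{F}\,-\,2\,\frac{dQ}{Q}\;.
\end{equation}
This is a global section of the bundle $E=\Omega^1_X(\log(D+H))$ of one-forms with logarithmic poles, whose rank is $\dim X$. Its residues along $D$ and $H$ are $1$ and $-2$, so as a section of $E$ it has no zeros on $D\cup H$. Its zero set is then a compact subvariety of the affine variety $X\setminus D$, and hence finite.

The number of zeros, counted with positive multiplicities, is the top Chern number of $E$. The total Chern class is
\[
c(E)\;=\;\frac{c(\Omega^1_X)}{(1-[D])(1-[H])}\;.
\]
In terms of the hyperplane classes $a$ and $b$, it equals
\begin{equation}
\frac{(1-a)^N(1-b)^N}{(1-a-b)(1-2a-2b)}\qquad\mbox{or}\qquad\frac{(1-a)^N}{(1-2a)(1-4a)}
\end{equation}
in the complex and real cases respectively.

Since $[(1-s)(1-2s)]^{-1}=\sum_k(2^{k+1}-1)s^k$, the coefficient of $a^nb^n$ in the first expression is $D_N$ of eq.~\eqref{eq:DN}. The second expression equals $(1-a)^N[2/(1-4a)-1/(1-2a)]$. The coefficient of $a^n$ in $(1-a)^N/(1-ka)$ is $[(k-1)^N-(-1)^N]/k$, which gives $(3^N-1)/2$.

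The values 6, 39 and 284 are familiar as generic Euclidean distance degrees of rank-one matrices~\cite{ed}. As a check, the neutral extrema of the $\Sigma(36)$ 3HDM listed in ref.~\cite{yi} number $12+27=39$.

\section{Construction of the minima on the two surfaces}
\label{ap:con}

We treat the surfaces $S_d$, $d=1,2$, together. Let $\Gamma\subset S_d$ be the circle $\ell=0$. Near all of $\Gamma$ except one point we use the coordinates $(\sigma,t)$ given by
\begin{align}
d=1:\quad &(\ell,\xi)=(\sigma,\;1,\;t)\;,\nonumber\\
d=2:\quad &(\ell,\xi)=\left(\sigma,\;2t,\;1-t^2,\;\sqrt{(1+t^2)^2+\sigma^2}\right)\;.
\end{align}
The missing point of $\Gamma$ is $t=\infty$.

A form of degree $k$ in $\xi$ restricts at $\sigma=0$ to a polynomial in $t$ of degree at most $dk$, and every such polynomial arises in this way. We denote the form and the polynomial by the same letter. In these coordinates they differ by $O(\sigma^2)$. Real M\"obius transformations of $t$ are induced by linear maps of $\xi$ that preserve $S_d$ and fix $\ell$; for $d=2$ these are Lorentz transformations.

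Our forms will be
\begin{equation}
F\;=\;\ell\,C(\ell,\xi)\,+\,\epsilon\,P(\xi)\;,\qquad Q\;=\;\ell^2\,+\,\delta\,q(\xi)\;,
\label{eq:FQ}
\end{equation}
with $C$ cubic, $P$ quartic and $q$ quadratic. The polynomials $P$ and $q$ involve a large number $L$ and a small number $\eta$. The positive parameters are fixed in the order $L$, $\eta$, $\epsilon$, $\delta$.

\subsection{The cubic form}

For $d=1$ take $C=\xi_1\xi_2(\xi_1+\xi_2-\ell)$. In the plane $\ell=1$ it is negative inside the triangle bounded by its three zero lines. That triangle is a well.

For $d=2$ write $w=\xi_1+i\xi_2=|w|e^{i\theta}$ and take
\begin{equation}
C\;=\;2\,\mbox{Re}\,w^3\,+\,10\,\ell\,\xi_3^2\,-\,19\,\ell^2\,\xi_3\;.
\end{equation}
The part of $S_2$ with $\ell=1$ is the two-sheeted hyperboloid $\xi_3^2=1+|w|^2$. Near its tips $\xi_3=\pm1$,
\[
C\;=\;(10\mp19)\,+\,\left(10\mp\tfrac{19}{2}\right)|w|^2\,+\,O(|w|^3)\;,
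\]
so both tips are strict minima. On the upper sheet,
\[
C\,=\,\phi(\xi_3)+2|w|^3(1+\cos3\theta)\;,\qquad \phi(s)\,=\,10s^2-19s-2(s^2-1)^{3/2}\;.
\]
The derivative $\phi'(s)=20s-19-6s\sqrt{s^2-1}$ equals $-1/24$ at $s=13/12$ and $1$ at $s=5/3$. Hence $(13/12,\,5/3)$ is a well of $\phi$. The three sets
\[
13/12<\xi_3<5/3\;,\qquad |\theta-\theta_0|<\pi/3\;,\qquad\theta_0=\pi/3,\;\pi,\;5\pi/3\;,
\]
are then wells of $C$. With the two tips, this makes five disjoint wells.

Let $c(t)$ be the restriction of $C$ to $\Gamma$. It comes from $\xi_1\xi_2(\xi_1+\xi_2)$ or from $2\,\mbox{Re}\,w^3$, so it has exactly $3d$ zeros on $\Gamma$. A M\"obius transformation moves all of them into the interval $-1<t<0$. The corresponding linear map of $\xi$ does not change the number of wells of $C$. From now on $C$ denotes the transformed form.

\subsection{Two functions of one variable}

Put $p=2d-1$ and
\begin{equation}
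q(t)\,=\,\prod_{j=0}^{p}\left(t+L^{2j}\right)\;,\qquad
P(t)\,=\,-\,t\,\prod_{i=1}^{p}\left[\left(t+L^{2i-1}\right)^2+\eta^2\right]\;.
\end{equation}
Their degrees are $2d$ and $4d-1$, as allowed. For $t>0$ we have $P<0$ and $q>0$. For $t<0$ we have $P>0$.

{\em The function $P/q^2$ has $2d$ disjoint wells in $t>0$.} At $\eta=0$,
\[
-\,L^{2p}\,\frac{P}{q^2}\;=\;t\,\prod_{m=0}^{2p}\left(1+\frac{t}{L^m}\right)^{2(-1)^{m+1}}\;.
\]
Set $t=L^k$ with $-1\leq k\leq2p+1$, and let $L\to\infty$. The leading power of $L$ on the right is
\[
k-2\sum_{0\leq m<k}(-1)^m(k-m)\;,
\]
which equals $0$ for even $k$ and $-1$ for odd $k$. The right-hand side therefore tends to $1/4$ for even $k$ and to $0$ for odd $k$. For a large fixed $L>2$, the $p+1=2d$ intervals $(L^{2j-1},L^{2j+1})$, $j=0,\ldots,p$, are wells of $P/q^2$. By (A) they remain wells for small $\eta$.

{\em The function $-c^4/P^3$ has $5d-2$ disjoint wells in $t<0$, with $c\neq0$ on their closures.} It vanishes at the $3d$ zeros of $c$ and is negative between them. The intervals between consecutive zeros, slightly shortened, give $3d-1$ wells.

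The other $p$ wells are the intervals $|t+L^{2i-1}|<1/2$, on whose closures $c\neq0$. As $\eta\to0$, the function stays bounded at their ends and tends to $-\infty$ at their centres. We fix a small $\eta>0$. The total is $3d-1+p=5d-2$.

\subsection{The three scales}

Consider $f=F/Q^2$, with $F$ and $Q$ given by eq.~\eqref{eq:FQ}. We first take $\delta=0$.
\begin{itemize}
\item {\em Away from $\Gamma$.} At $\ell=1$ we have $f=C+\epsilon P$. For small $\epsilon$ the wells of $C$ are wells of $f$. There is one for $d=1$, and there are five for $d=2$.

\item {\em At distances of order $\epsilon$ from $\Gamma$.} Put $\sigma=\epsilon/u$. Uniformly on compact sets with $u\neq0$,
\begin{equation}
\epsilon^3f\;=\;c(t)\,u^3+P(t)\,u^4+O(\epsilon)\;.
\end{equation}
Where $P>0$ and $c\neq0$, the leading term has a unique minimum in $u$. It lies at $u_0(t)=-3c/(4P)\neq0$, and its value is $-\frac{27}{256}\,c^4/P^3$.

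Let $I$ be one of the $5d-2$ wells of $-c^4/P^3$. The set $\{t\in I,\ |u-u_0(t)|<r\}$ is then a well of the leading term, and for small $r$ its closure avoids $u=0$. For small $\epsilon$ these sets are wells of $f$, disjoint from the previous ones.
\end{itemize}
We fix $\epsilon$ and switch on a small $\delta>0$. The closures of the wells found so far avoid $\Gamma$, so these wells survive and $Q>0$ on them.
\begin{itemize}
\item {\em At distances of order $\sqrt\delta$ from $\Gamma$.} Put $\sigma=\sqrt\delta\,s$. Uniformly for $|s|\leq1$ and $t$ in a compact subset of $(0,\infty)$,
\begin{equation}
\frac{Q}{\delta}\;\to\;s^2+q(t)\,>\,0\;,\qquad \delta^2f\;\to\;\frac{\epsilon\,P(t)}{\left(s^2+q(t)\right)^2}
\end{equation}
as $\delta\to0$. Since $P<0$, the limit of $\delta^2f$ has a unique minimum in $s$, at $s=0$, with value $\epsilon P/q^2$. Each of the $2d$ wells $I$ of $P/q^2$ therefore gives a well $\{t\in I,\ |s|<1\}$ of $f$. For small $\delta$ these are disjoint from all the others.
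\end{itemize}
The number of disjoint wells in the region $Q>0$ is thus
\begin{equation}
1+3+2\,=\,6\quad\mbox{on }S_1\;,\qquad\qquad 5+8+4\,=\,17\quad\mbox{on }S_2\;.
\end{equation}

\subsection{Positivity of the quartic form}

For small $\delta$, we claim that $F>0$ at every point of $S_d$ where $Q=0$. Otherwise there is a sequence $\delta\to0$ and a sequence of points, normalized to unit length, with $\ell^2=-\delta q$ and $F\leq0$. A limit point lies on $\Gamma$ and has $q\leq0$ and $P\leq0$.

But $q(t)$ has the full even degree $2d$ and a positive leading coefficient. On $\Gamma$, including $t=\infty$, the inequality $q\leq0$ therefore requires $-L^{2p}\leq t\leq-1$. There $P>0$, a contradiction.

By the first part of (C), $F+\lambda Q^2>0$ on all of $S_d$ for large $\lambda$. Replacing $F$ by this form only adds the constant $\lambda$ to $f$, so the wells are unchanged. Finally, by (A) and (B), a small generic change of $Q$ preserves the wells and makes every stationary point non-singular. Each well contains a local minimum, which proves the statement of section~\ref{sec:vac}.

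\section{More than three doublets}
\label{ap:N}

The perturbation argument of section~\ref{sec:vac} shows that $n_N$ is attained by a function $U$ with $F>0$ and non-singular minima. Take such functions $U_1(z)$ and $U_2(z')$, for $N$ and $N'$ doublets, with minima $z_a$ and $z'_b$. Choose a matrix $B$ such that $z_a^\dagger Bz'_b\neq0$ for all $a$ and $b$, and set
\begin{equation}
U\;=\;U_1(z)+U_2(z')+\epsilon\,\mbox{Re}\left[(z^\dagger Bz')^2\right]\;.
\end{equation}
Its quartic part is positive for small $\epsilon$.

At $\epsilon=0$ each pair $(a,b)$ gives a circle of minima, labelled by the relative phase $\theta$ of $z$ and $z'$, with positive transverse Hessian. On this circle the last term is a non-zero multiple of $\cos(2\theta+\theta_{ab})$, which has two non-singular minima. Applying (C) near the circle, with $\kappa=1/\epsilon$, and then eq.~\eqref{eq:lift}, we obtain $n_{N+N'}\geq2\,n_Nn_{N'}$.

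With $n_1=1$, $n_2=2$ and $n_3\geq17$, and with eq.~\eqref{eq:upper}, this gives
\begin{equation}
2^{\,j-1}\,34^{\,k}\;\leq\;n_N\;\leq\;\frac{D_N-N}{2}+1\;,\qquad N=3k+j\;,\quad j=0,1,2\;.
\end{equation}
For instance, $34\leq n_4\leq141$.

\end{document}
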